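# The Neumann problem for the higher-order fractional Laplacian with measure data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrios, Montoro, Peral and Soria solved the Neumann problem for $(-\Delta)^s$, $1<s<2$, under a spectral hypothesis on the exterior datum. We remove that hypothesis. On a bounded $C^1$ domain, the problem is solvable, uniquely up to affine functions, for every compatible measure with finite first moment. This moment condition is sharp. We also prove a version for every non-integer $s>1$, and Hölder continuity of $\nabla^{\lfloor s\rfloor}u$ across the boundary for bounded, compactly supported data.

## 1. Introduction

Throughout, $N\ge1$ and $s=m+\sigma$, with $m\ge1$ an integer and $0<\sigma<1$. The set $\Omega\subset\mathbb R^N$ is a bounded $C^1$ domain, and we may assume $0\in\Omega$. We write $\mathcal P_m$ for the polynomials of degree at most $m$, $\nabla^m$ for the full tensor of $m$-th derivatives, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Put
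$$Q=\mathbb R^{2N}\setminus(\Omega^c)^2,\qquad K(x,y)=|x-y|^{-N-2\sigma},\qquad d\nu=1_QK\,dx\,dy,$$
$$\delta F(x,y)=F(x)-F(y),\qquad \mathcal B(F,G)=\int\delta F\cdot\delta G\,d\nu,\qquad [F]^2=\mathcal B(F,F).$$
We study the problem
$$\mathcal B(\nabla^mu,\nabla^m\varphi)=\langle\mu,\varphi\rangle\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^N).\tag{1}$$
Take $m=1$ and $\mu=f1_\Omega\,dx+g_1 1_{\Omega^c}\,dx+g_2\,dS$. Up to the normalizing factor $c_{N,\sigma}/2$, (1) is then the weak form of the problem introduced in [1]:
$$(-\Delta)^su=f\ \text{ in }\Omega,\qquad \mathcal N^1_\sigma u=g_1\ \text{ in }\mathbb R^N\setminus\overline\Omega,\qquad \mathcal N^2_\sigma u=g_2\ \text{ on }\partial\Omega.\tag{P}$$

### Known results

**Theorem (Barrios–Montoro–Peral–Soria [1]).** *Let $1<s<2$, let $\Omega$ be $C^{1,1}$, and let $f\in L^2(\Omega)$, $g_2\in L^2(\partial\Omega)$ and $\langle x\rangle^2g_1\in L^1(\Omega^c)$. Put $d\mu_{g_1}=(1_\Omega+|g_1|1_{\Omega^c})dx$. Assume the spectral hypothesis that $\int u^2d\mu_{g_1}\le C[\nabla u]^2$ for all $u$ that are $\mu_{g_1}$-orthogonal to $\mathcal P_1$. Then (P) has a finite-energy solution if and only if $\mu$ annihilates $\mathcal P_1$. The solution is unique modulo $\mathcal P_1$.*

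To my knowledge this is still the best solvability result for $s>1$, and no boundary regularity was known. For $s>2$, [1] only sketches an integration by parts formula, using $\Delta^{m/2}$ in place of $\nabla^m$. That form vanishes on all harmonic functions, which is why we use $\nabla^m$.

Much more is known for $0<s<1$, where the problem is due to Dipierro, Ros-Oton and Valdinoci [2]. The finite-energy theory is developed by Foghem–Kassmann [3] and Grube–Hensiek [4]. Boundary regularity is due to Audrito–Felipe-Navarro–Ros-Oton [5] and, in optimal form, to Dipierro–Ros-Oton–Valdinoci–Weidner [6]. Ma and Yang [7] treat weighted $L^2$ data on Lipschitz domains. In that range the exterior values of $u$ are given explicitly by its interior values and the datum, and truncation arguments are available. For $s>1$ the exterior condition is a degenerate elliptic equation of order $2m$, and both features are lost.

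### New results

Set
$$\kappa=\begin{cases}0&\text{if }m\le2\text{ or }\sigma\le\frac12,\\ 2\sigma-1&\text{otherwise,}\end{cases}\qquad\text{and fix}\qquad \sigma<\alpha<\alpha_*:=\min\{1,2\sigma\}.$$
Let $\rho(x,y)=\min\{|x-y|^\alpha,|x-y|^\kappa\}$ and
$$X_\alpha=\Big\{u\in W^{m,1}_{\rm loc}(\mathbb R^N):\ \|u\|_\alpha:=\int|\delta\nabla^mu|\,\rho\,d\nu<\infty\Big\}.$$
The left side of (1) converges absolutely for $u\in X_\alpha$. Since $\kappa<\sigma<\alpha$, we have $\rho\in L^2(\nu)$. Hence $X_\alpha$ contains the energy space $V=\{v\in H^m_{\rm loc}(\mathbb R^N):[\nabla^mv]<\infty\}$.

A *datum* is a family $\mu=(\mu_0,\dots,\mu_{m-1})$ of tensor-valued Radon measures on $\mathbb R^N$. We put
$$\langle\mu,\varphi\rangle=\sum_{j<m}\int\nabla^j\varphi\cdot d\mu_j,\qquad \|\mu\|=\sum_{j<m}\int\langle x\rangle^{m+\kappa-j}\,d|\mu_j|.$$
This covers an interior datum, an exterior datum, and $m$ boundary data paired with the normal derivatives of $\varphi$ of orders $0,\dots,m-1$.

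**Theorem 1.** *Let $\|\mu\|<\infty$.*

*(a) Problem (1) has a solution $u\in X_\alpha$ if and only if $\langle\mu,q\rangle=0$ for all $q\in\mathcal P_m$.*

*(b) The solution is unique in $X_\alpha$ modulo $\mathcal P_m$, does not depend on $\alpha$, and satisfies $\|u\|_\alpha\le C(N,s,\alpha,\Omega)\|\mu\|$.*

*(c) If $\mu=h\,dx+g_2\,dS$, with $h$ bounded and compactly supported and $g_2\in L^\infty(\partial\Omega)$, then $u\in C^{m,\alpha}_{\rm loc}(\mathbb R^N)$.*

**Corollary 2.** *Let $1<s<2$ and let $\Omega$ be $C^1$. Let $f\in L^1(\Omega)$, $g_2\in L^1(\partial\Omega)$ and $\langle x\rangle g_1\in L^1(\Omega^c)$. Then (P) is solvable in $X_\alpha$ if and only if*
$$\int_\Omega fq+\int_{\Omega^c}g_1q+\int_{\partial\Omega}g_2q\,dS=0\qquad\text{for all }q\in\mathcal P_1.$$
*The solution is unique up to an affine function.*

The only hypothesis left on the data is that these compatibility integrals converge absolutely. Such data need not give finite energy. However, any finite-energy solution, in particular that of [1], coincides with ours by uniqueness.

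For example, let $g_1=|x|^{-\beta}$ near infinity. Testing the spectral hypothesis with $\psi(x/R)$, for $\psi$ supported in an annulus, shows that it forces $\beta\ge N+2s$. Corollary 2 needs only $\beta>N+1$.

**Theorem 3 (sharpness).**

*(a) Let $\mu=\mu_0$ be a Radon measure that is nonnegative outside a compact set. If (1) has a solution in $X_\alpha$, then $\|\mu\|<\infty$.*

*(b) Let $N=2$, $\sigma>\frac12$ and $0\le\kappa'<2\sigma-1$. For all large $m$, the uniqueness in Theorem 1 is false if $\kappa$ is replaced by $\kappa'$.*

So for $\sigma>\frac12$, the value $2\sigma-1$ is the smallest that works for all $m$ and $N$. We do not determine the best value for each individual $m\ge3$ in this range.

**Method.** We use Stampacchia's duality method [8]. It requires pointwise bounds for the dual problem, which we obtain without a maximum principle. Near $\partial\Omega$ we use a blow-up argument in the style of [9, 5, 6]. It rests on a one-dimensional Liouville theorem, which is a variant of one in [6]. At infinity we use Kondrat'ev's method [10], for which we locate the zeros of the exterior symbol in every order.

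## 2. Preliminaries

We also use the notation $Q,\nu,\mathcal B,[\cdot],V$ with another open set $D$ in place of $\Omega$. For a ball $B$, let $[F]_B^2=\int_{B\times B}|\delta F|^2d\nu$, and let $F_B$ be the mean of $F$ on $B$. Put $\mathsf A(F,E)=(|E|^{-1}\int_E|F|^2)^{1/2}$. Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and put $\chi_R=\chi(\cdot/R)$. Let $\phi_\varepsilon$ be a standard even mollifier.

If $B$ has radius $r$ and $|B\cap D|\ge c|B|$, Jensen's inequality gives
$$\mathsf A(F-F_B,B)\le\mathsf A(F-F_{B\cap D},B)\le Cr^{\sigma-N/2}[F]_B.\tag{2}$$
For $D=\Omega$ this applies to all balls of radius at most $1$ centred in $\overline\Omega$.

Call $u$ *normalized* if $\int_\Omega\nabla^ju=0$ for $0\le j\le m$. Each class modulo $\mathcal P_m$ has exactly one normalized member. For normalized $v\in V$ and $u\in X_\alpha$, averaging over $y\in\Omega$ gives
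$$\int|\nabla^mv|^2\langle x\rangle^{-N-2\sigma}\le C[\nabla^mv]^2,\qquad \int|\nabla^mu|\langle x\rangle^{\kappa-N-2\sigma}\le C\|u\|_\alpha.\tag{3}$$
Poincaré's inequality, summed over dyadic balls, then gives, for $0\le j\le m$ and $R\ge1$,
$$\mathsf A(\nabla^jv,B_R)\le CR^{s-j}[\nabla^mv],\qquad R^{-N}\int_{B_R}|\nabla^ju|=o(R^{m-j+2\sigma-\kappa})\quad(R\to\infty).\tag{4}$$
By (3), Poincaré's inequality and Fatou's lemma, $V/\mathcal P_m$ is a Hilbert space and $X_\alpha/\mathcal P_m$ is a Banach space.

We use the classical interior estimates [11, Ch. 6] in the following form.

**(E)** *Let $a\ge c>0$ be smooth on $\overline{B_2}$. Let $w\in H^m(B_2)$ satisfy $\int(a\nabla^mw-G)\cdot\nabla^m\varphi=0$ for all $\varphi\in C_c^\infty(B_2)$. Then*
$$\|\nabla^mw\|_{Y(B_1)}\le C\big(\|\nabla^mw\|_{L^2(B_2)}+\|G\|_{Y(B_2)}\big)$$
*for $Y=L^p$, $2\le p<\infty$, and for $Y=C^\alpha$. The constant depends on $a$ only through $c$ and bounds for finitely many derivatives.*

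**Lemma 4.**

*(i) $C_c^\infty(\mathbb R^N)$ is dense in $X_\alpha$.*

*(ii) Let $D$ be a half-space or $\mathbb R^N$. Every compactly supported $\varphi\in V$ is a limit, in $H^m$ and in $[\nabla^m\cdot]$, of smooth functions supported in a fixed ball.*

*(iii) Let $v\in C^{m,\alpha}_{\rm loc}(\mathbb R^N)$ satisfy $|\nabla^jv|\le C\langle x\rangle^{m+\kappa-j}$ for $0\le j\le m$. Then $|\delta\nabla^mv|\le C\rho$ on $Q$. If $u\in X_\alpha$ solves (1) and $\|\mu\|<\infty$, then (1) holds for $\varphi=v$.*

*Proof.* (i) Let $u\in X_\alpha$, $F=\nabla^mu$ and $\eta\in C_c^\infty$. Then $\nabla^m(\eta u)=\eta F+E$ with $E\in W^{1,1}(\mathbb R^N)$. We have $\int|\delta E|\rho\,d\nu<\infty$ because $1+\alpha>2\sigma>\kappa$. Also
$$\delta(\eta F)=\eta(y)\,\delta F+F(x)\,\delta\eta,\tag{5}$$
and by symmetry we need only consider $x\in\Omega$. Hence $\eta u\in X_\alpha$. Moreover $\|(1-\chi_R)u\|_\alpha\to0$ by (3) and (4).

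By a partition of unity, we may therefore assume that $u$ is supported in a small ball $B$. We take $B$ so small that $(\Omega\cap2B)+\varepsilon z\subset\Omega$ for all small $\varepsilon>0$ and all $z$ in some ball $B'$. Take $\phi\in C_c^\infty(B')$ with integral $1$, and put $u_\varepsilon=\int u(\cdot+\varepsilon z)\phi(z)\,dz$. Let $\Psi=1_Q\rho K\,\delta F\in L^1(\mathbb R^{2N})$. On $Q\cap(2B)^2$,
$$\rho K\,\delta\nabla^mu_\varepsilon=\int\Psi(x+\varepsilon z,y+\varepsilon z)\phi(z)\,dz\longrightarrow\Psi\quad\text{in }L^1.$$
The rest of $Q$ contributes at most $C\|\nabla^m(u_\varepsilon-u)\|_{L^1}\to0$.

(ii) Use the same inward mollification, with $\Psi=1_QK^{1/2}\delta\nabla^m\varphi\in L^2(\mathbb R^{2N})$.

(iii) Let $y\in\Omega$. If $|x-y|\le1$, both points lie in a fixed ball. Otherwise $\langle x\rangle\le C|x-y|$. This proves the first claim. The functions $(\chi_kv)*\phi_{1/k}$ satisfy the same bounds uniformly in $k$ and converge to $v$ in $C^m_{\rm loc}$. Dominated convergence gives the second claim. ∎

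## 3. Two symbols

For real $c$ and $z=z_1+iz_2$ with $z_1,z_2>0$, factoring $c^2-z^2=(c-z)(c+z)$ gives
$$\arg(c^2-z^2)=-\int_{c-z_1}^{c+z_1}\frac{z_2}{t^2+z_2^2}\,dt.\tag{6}$$
The integrand has total mass $\pi$ on $\mathbb R$.

### The boundary symbol

For $-1<\operatorname{Re}\beta<2\sigma$, put
$$I(\beta)=\frac{\Gamma(1+\beta)\Gamma(2\sigma-\beta)}{\Gamma(2\sigma)},\qquad \mathfrak m(\beta)=\frac{I(\beta)}{2\sigma}\Big(\frac{\sin\pi(\sigma-\beta)}{\sin\pi\sigma}-I(\beta)\Big).$$
The zeros of $\mathfrak m$ are studied in [6]. We include a short proof of what we need.

**Lemma 5.** *In the strip $|\operatorname{Re}\beta-\sigma+\frac12|<\min\{1,\sigma+\frac12\}$, the zeros of $\mathfrak m$, listed with multiplicity, are $0$ and $2\sigma-1$. Also $|\mathfrak m|\asymp|\operatorname{Im}\beta|^{2\sigma}$ there as $|\operatorname{Im}\beta|\to\infty$. The strip contains $-\frac12\le\operatorname{Re}\beta<\alpha_*$.*

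*Proof.* The growth follows from Stirling's formula. Put $b=\sigma+\frac12$ and $z=\beta-\sigma+\frac12$. The equation $\mathfrak m=0$ becomes $W(z)=W(\sigma-\frac12)>0$, where
$$W(z)=\frac{\Gamma(b)^2\cos\pi z}{\Gamma(b+z)\Gamma(b-z)}=\prod_{n\ge0}\Big(1-\frac{z^2}{(n+\frac12)^2}\Big)\Big(1-\frac{z^2}{(n+b)^2}\Big).$$
As a function of $z^2\in(-\infty,\frac14)$, $W$ has negative derivative. For $\frac12\le z<\min\{1,b\}$ we have $W\le0$. This settles real and purely imaginary $z$.

By symmetry, it remains to treat $0<z_1<\min\{1,b\}$ and $z_2>0$. Here $\operatorname{Im}\cos\pi z<0$. The intervals $(n+b-z_1,n+b+z_1)$ lie in $(0,\infty)$ and cover each point at most twice. By (6), $W(z)$ has an argument in $(-2\pi,0)$, so it is not positive. ∎

### The symbol at infinity

Let $\omega=|x|^{-N-2\sigma}$, and write $x=e^t\theta$ with $(t,\theta)\in Z=\mathbb R\times S^{N-1}$. If $u=|x|^sU$, then $\nabla^mu=|x|^\sigma\mathcal AU$, where $\mathcal A$ is an operator of order $m$ on $Z$ with coefficients independent of $t$. For $\varphi=|x|^s\Psi$,
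$$\int\omega\,\nabla^mu\cdot\nabla^m\varphi\,dx=\int_Z\mathcal AU\cdot\mathcal A\Psi\,dt\,d\theta.\tag{7}$$
Put $P=\mathcal A^*\mathcal A$ and $\tau=\sigma-\kappa$.

**Lemma 6.** *On spherical harmonics of degree $\ell$, the operator $P$ acts as $P_\ell(\partial_t)$, where*
$$P_\ell(z)=\sum_{j=0}^m\pi_j\prod_{i=0}^{j-1}\big((s-\ell-2i)^2-z^2\big)\prod_{i=0}^{m-j-1}\big((s+\ell+N-2-2i)^2-z^2\big).\tag{8}$$
*The weights $\pi_j\ge0$ depend on $\ell,m,N$, sum to $1$, and vanish if $\ell+2j<m$. There is $\tau_0>\tau$ such that, uniformly in $\ell$,*
$$|P_\ell(z)|\asymp(1+\ell+|z|)^{2m}\qquad\text{for }|\operatorname{Re}z|\le\tau_0.\tag{9}$$

*Proof.* Let $H=r^\ell Y$ be a homogeneous harmonic polynomial, with $r=|x|$ and $\|Y\|_{L^2(S^{N-1})}=1$. Write $x_kH=H_k^++r^2H_k^-$ with $H_k^\pm$ harmonic of degree $\ell\pm1$. Then $\partial_kH=(2\ell+N-2)H_k^-$, so
$$\partial_k(r^{\lambda-\ell}H)=(\lambda-\ell)\,r^{\lambda-\ell-2}H_k^++(\lambda+\ell+N-2)\,r^{\lambda-\ell}H_k^-.$$
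Iterate this identity. A step that raises the harmonic degree lowers the first coefficient by $2$ and leaves the second unchanged. A step that lowers the degree does the reverse. With $\Pi_n$ the projection onto degree $n$, we get
$$\nabla^m(r^\lambda Y)=r^{\lambda-m}\sum_j\ \prod_{i<j}(\lambda-\ell-2i)\prod_{i<m-j}(\lambda+\ell+N-2-2i)\ \Pi_{\ell+2j-m}(\theta^{\otimes m}Y).\tag{10}$$
The maps $Y\mapsto\Pi_n(\theta^{\otimes m}Y)$ are $O(N)$-equivariant. By Schur's lemma, $P$ is diagonal in spherical harmonics, and
$$P_\ell(z)=\int_{S^{N-1}}\nabla^m(r^{s+z}Y)\cdot\nabla^m(r^{s-z}Y).\tag{11}$$
This gives (8), with $\pi_j=\|\Pi_{\ell+2j-m}(\theta^{\otimes m}Y)\|^2$.

For $|z_1|\le1$, each factor in (8) equals $\ell^2+z_2^2+O(1+\ell+|z_2|)$. Thus (9) holds when $\ell+|z_2|$ is large. By compactness, it remains to exclude zeros with $|z_1|\le\tau$. By symmetry we take $z_1,z_2\ge0$. If $z_1=0$, all factors are positive.

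*The case $z_1,z_2>0$.* Fix $j$. The factors of the $j$-th term are $c^2-z^2$, where $c$ runs through
$$s-\ell-2i\quad(i<j)\qquad\text{and}\qquad-(s+\ell+N-2-2i)\quad(i<m-j).$$
Each list has spacing $2$. The least member of the first list exceeds the greatest member of the second by $2\sigma+N+2$. Since $z_1<1$, the intervals $(c-z_1,c+z_1)$ are disjoint. By (6), the product has argument in $(-\pi,0)$. This holds for every $j$, so $\operatorname{Im}P_\ell(z)<0$.

*The case $0\le z\le\min\{\sigma,1-\sigma\}$.* All factors are nonnegative. Let $j$ be the least nonnegative integer with $\ell+2j\ge m$. Every $c$ in the $j$-th term has $|c|>1$, so it suffices to show $\pi_j>0$. For $\lambda=\ell+2j$, the function $r^\lambda Y$ is a polynomial of degree at least $m$. Hence (10) is nonzero, and only its $j$-th term survives. So $\pi_j>0$.

*The case $0\le z\le\sigma$ and $m\le2$.* Put $\Lambda=\ell(\ell+N-2)$. For $m=1$, (11) gives $P_\ell=s^2-z^2+\Lambda>0$. For $m=2$, the radial, mixed and tangential blocks of $\nabla^2(r^\lambda Y)$ on the sphere are
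$$\lambda(\lambda-1)Y,\qquad(\lambda-1)\nabla_SY,\qquad\nabla_S^2Y+\lambda Y\,\mathrm{Id}.$$
Bochner's formula gives $\int|\nabla_S^2Y|^2=\Lambda^2-(N-2)\Lambda$. Hence
$$P_\ell=\big((s-1)^2-z^2\big)\big(s^2-z^2+2\Lambda+N-1\big)+(\Lambda-N+1)(\Lambda-2s+1).$$
The last product is at least $-2(1+\sigma)\Lambda$, while $(s-1)^2-z^2\ge1+2\sigma$. So $P_\ell>0$.

By the definition of $\kappa$, these cases cover $|z_1|\le\tau$. ∎

## 4. A Caccioppoli inequality and Liouville theorems

**Lemma 7.** *Let $D$ be any open set, $w\in H^m_{\rm loc}(\mathbb R^N)$ and $F=\nabla^mw$. Assume that*
$$M:=[F]_{B_4}+\|F\|_{L^2(B_4)}+\int_{|y|>1}|F|\,\omega<\infty,$$
*and that $|\mathcal B(F,\nabla^m\varphi)|\le t[\nabla^m\varphi]$ for all $\varphi\in V$ supported in $B_2$. Then for every $\varepsilon>0$,*
$$[F]_{B_1}\le\varepsilon M+C_\varepsilon\big(\|w\|_{L^2(B_4)}+t\big),$$
*with $C_\varepsilon$ independent of $D$.*

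*Proof.* Write $G=\nabla^m(\chi w)=\chi F+E$, and put
$$S=\|F\|_{L^2(D\cap B_3)}+\|E\|_{H^\sigma(\mathbb R^N)}+\|w\|_{L^2(B_4)}.$$
We first show that, for every $\varepsilon>0$,
$$S\le\varepsilon M+C_\varepsilon\|w\|_{L^2(B_4)}.\tag{12}$$
For $E$ this is ordinary interpolation, since $E$ involves only derivatives of order at most $m-1$. For $F$, note that $D\times\mathbb R^N\subset Q$. Hence $\|F-F*\phi_h\|_{L^2(D\cap B_3)}\le Ch^\sigma[F]_{B_4}$ for $h<1$. Also $|F*\phi_h|\le C_h\|w\|_{L^2(B_4)}$ on $B_3$. This proves (12).

Use (5) with $x\in D$, exchanging $x$ and $y$ if necessary. It gives $[G]\le C(M+S)$ and
$$\int_{B_3\times B_3}\delta F\cdot\delta G\,d\nu\ge[F]_{B_1}^2-CMS.$$
The rest of $\mathcal B(F,G)$ equals
$$2\int_{|y|>3}\int_{B_2}1_Q\,(F(x)-F(y))\cdot G(x)\,K\,dx\,dy.$$
Here $F(x)\cdot G(x)\ge-|F(x)||E(x)|$. Moreover $|\int1_QG(x)K\,dx|\le CS\,\omega(y)$. Indeed, if $y\notin D$, only $x\in D$ contributes. If $y\in D$, then $1_Q=1$ and we integrate by parts $m$ times in $x$. So the rest is at least $-CMS$.

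Testing with $\varphi=\chi w$ now gives $[F]_{B_1}^2\le CMS+Ct(M+S)$. Conclude with (12) and Young's inequality. ∎

**Proposition 8.** *Let $D$ be a half-space or $\mathbb R^N$. Let $w\in H^m_{\rm loc}(\mathbb R^N)$ and $F=\nabla^mw$. Suppose that $\mathcal B(F,\nabla^m\varphi)=0$ for all $\varphi\in C_c^\infty(\mathbb R^N)$, and that*
$$R^{\sigma-N/2}[F]_{B_R}+\mathsf A(F,B_R)\le CR^\alpha\qquad(R\ge1).\tag{13}$$
*Then $w\in\mathcal P_m$.*

*Proof.* In the half-space case we may take $D=\{x_N>0\}$. By Lemma 4(ii), Lemma 7 applies with $t=0$ at every scale.

**Step 1: tangential invariance.** Put
$$\mathsf N(R)=R^{\sigma-N/2}[F]_{B_R}+\sum_{j\le m}R^{j-m}\mathsf A(\nabla^jw,B_R).$$
For $\beta\le\alpha$, let $\mathcal S_\beta$ be the set of solutions with $\mathsf N(R)=O(R^\beta)$ for $R\geq 1$. By (13) and Poincaré's inequality, $w\in\mathcal S_\alpha$.

By (2), and an integration by parts against a fixed bump function, $\|w\|_{H^m(B_1)}\le C([F]_{B_1}+\|w\|_{L^2(B_1)})$. So Lemma 7 and scaling give, for every member of $\mathcal S_\alpha$,
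$$\mathsf N(R)\le\varepsilon\sum_{k\ge0}2^{-2\sigma k}\mathsf N(2^kR)+C_\varepsilon R^{-m}\mathsf A(w,B_{4R}).$$
Suppose also that $\mathsf A(w,B_R)=O(R^{m+\beta})$. The quantity $\mathsf N^*(R)=\sup_{k\ge0}2^{-\alpha k}\mathsf N(2^kR)$ is finite. Since $\beta\le\alpha<2\sigma$, it satisfies $\mathsf N^*\le C\varepsilon\mathsf N^*+C_{\varepsilon,w}R^\beta$. Taking $\varepsilon$ small gives $w\in\mathcal S_\beta$.

Let $h$ be a vector with $D+h=D$. If $w\in\mathcal S_\beta$, then $w_h=w(\cdot+h)-w$ lies in $\mathcal S_\alpha$, and $\mathsf A(w_h,B_R)=O(R^{m+\beta-1})$. By the previous paragraph, $w_h\in\mathcal S_{\beta-1}$.

We prove $\mathcal S_\beta\subset\mathcal P_m$ by induction in unit steps. For $\beta<-N/2$ it is clear. Suppose it holds for $\beta-1$, and let $w\in\mathcal S_\beta$. Then $\nabla^mw_h$ is constant, and the constant is zero because $\beta-1<0$. So $F$ is invariant under all such translations. If $D=\mathbb R^N$, this completes the induction step. Otherwise $F=F(x_N)$, and Steps 2 and 3 show that $F$ is constant.

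**Step 2: reduction to one dimension.** A component $\partial_i\partial^\gamma w$ of $F$ with $i<N$ is constant, because its $x_N$-derivative is $\partial_i(\partial_N\partial^\gamma w)=0$. It remains to treat $f(x_N)=\partial_N^mw$.

Now let $\mathcal B$ denote the form for $(0,\infty)\subset\mathbb R$. Integrating out the tangential variables shows that $f$ satisfies (13) with $N=1$. Testing with product functions gives $\mathcal B(f,\psi^{(m)})=0$ for all $\psi\in C_c^\infty(\mathbb R)$. Thus $\mathcal B(f,\psi)=\int q\psi$ for some polynomial $q$. By (13),
$$\mathcal B(f,\psi(\cdot/R))=O(R^{1+\alpha-2\sigma})=o(R)$$
for every $\psi$, which forces $q=0$. Hence
$$\mathcal B(f,\psi)=0\qquad\text{for all }\psi\in C_c^\infty(\mathbb R).\tag{14}$$

**Step 3: $f$ is constant.** We use the Mellin transform, following the idea of [6]. The averages $\int f(\lambda x)\phi(\lambda)\,d\lambda$, with $\phi\in C_c^\infty(0,\infty)$, satisfy (13) and (14) and approximate $f$. We may therefore assume that $f$ is smooth away from $0$, with
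$$|(x\partial_x)^kf|\le C_k(|x|^{-1/2}+|x|^\alpha)\qquad\text{for all }k.$$
Testing (14) on the negative axis gives, for $x>0$,
$$f(-x)=Jf(x):=2\sigma\int_0^\infty\frac{f(xy)}{(1+y)^{1+2\sigma}}\,dy.$$
Testing on the positive axis then gives
$$Lf(x):=\mathrm{p.v.}\int_0^\infty\frac{f(x)-f(xy)}{|1-y|^{1+2\sigma}}\,dy+\frac{f(x)-J^2f(x)}{2\sigma}=0.$$
For $-1<\operatorname{Re}\beta<2\sigma$, the Beta integral gives $Jx^\beta=I(\beta)x^\beta$. The classical formula for $(-\Delta)^\sigma x_+^\beta$ (see [6]) reads
$$\mathrm{p.v.}\int_0^\infty\frac{1-y^\beta}{|1-y|^{1+2\sigma}}\,dy+\frac1{2\sigma}=\frac{I(\beta)}{2\sigma}\,\frac{\sin\pi(\sigma-\beta)}{\sin\pi\sigma}.$$
Hence $Lx^\beta=\mathfrak m(\beta)x^\beta$.

Let $\mathcal C_\gamma$ be the class of functions $g$ on $(0,\infty)$ with $(x\partial_x)^kg=O(x^\gamma)$ for all $k\geq 0$. The operator $L$ preserves $\mathcal C_\gamma$ for $-1<\gamma<2\sigma$. Use a cutoff to write $f=f_++f_-$ on $(0,\infty)$, with $f_+$ vanishing near $0$ and $f_-$ vanishing near $\infty$. Then $g=Lf_+=-Lf_-$ lies in $\mathcal C_\gamma$ both for $\gamma\in[\alpha,2\sigma)$ and for $\gamma\in(-1,-\frac12]$. So $\hat g(\beta)=\int_0^\infty g\,x^{-\beta-1}dx$ is holomorphic in $-1<\operatorname{Re}\beta<2\sigma$ and decays rapidly in closed substrips.

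Choose $\gamma_-<-\frac12$ and $\gamma_+>\alpha$ inside the strip of Lemma 5. On the line $\operatorname{Re}\beta=\gamma_\pm$ we have $\mathfrak m\hat f_\pm=\pm\hat g$. Therefore
$$f(x)=\frac1{2\pi i}\Big(\int_{\operatorname{Re}\beta=\gamma_+}-\int_{\operatorname{Re}\beta=\gamma_-}\Big)\frac{\hat g(\beta)}{\mathfrak m(\beta)}\,x^\beta\,d\beta.$$
By Lemma 5 and the residue theorem, $f=c_0+c_1f_*$ on $(0,\infty)$. Here $f_*=|x|^{2\sigma-1}$, or $f_*=\log|x|$ if $\sigma=\frac12$.

If $\sigma\le\frac12$, each square $(2^{-k-1},2^{-k})^2$ contributes $c\,2^{k(1-2\sigma)}$ to the energy of $f_*$. Since $f$ has locally finite energy, $c_1=0$.

If $\sigma>\frac12$, then $I(2\sigma-1)=1$, so $f=c_0+c_1f_*$ on all of $\mathbb R$. The function $\psi=(1-f_*)_+$ lies in $H^\sigma(\mathbb R)$ and has compact support, so it is admissible in (14). Since $\delta f_*\,\delta\psi\le0$, with strict inequality on a set of positive $\nu$-measure, again $c_1=0$. ∎

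## 5. Regularity across the boundary

Put $d(x)=\operatorname{dist}(x,\Omega)$.

**Proposition 9.** *Let $v\in V$ be normalized, $F=\nabla^mv$ and $[F]\le1$. Assume that*
$$|\mathcal B(F,\nabla^m\varphi)|\le r^{N/2+\alpha-\sigma}[\nabla^m\varphi]\tag{15}$$
*whenever $x_0\in\overline\Omega$, $r\le1$, and $\varphi\in V$ is supported in $B_r(x_0)$. Assume also that*
$$\mathcal B(F,\nabla^m\varphi)=2\int g\cdot\nabla^m\varphi\qquad\text{for }\varphi\in C_c^\infty(\mathbb R^N\setminus\overline\Omega),\tag{16}$$
*where $|g|\le L_R\,d^{\alpha-2\sigma}$ on $B_R\setminus\overline\Omega$ for each $R$.*

*Then $\|v\|_{W^{m,p}(B_R)}\le C$ for all $p,R<\infty$, with $C$ depending only on $N,s,\alpha,\Omega,p,R$ and the constants $L_{R'}$. If moreover $g\in C^\alpha_{\rm loc}(\mathbb R^N)$, then $v\in C^{m,\alpha}_{\rm loc}(\mathbb R^N)$.*

*Proof.* **Step 1: balls centred in $\overline\Omega$.** For $B=B_r(x_0)$ put
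$$e(x_0,r)=r^{\sigma-N/2}[F]_B+\mathsf A(F-F_B,B).$$
We claim that
$$e(x_0,r)\le Cr^\alpha\qquad(x_0\in\overline\Omega,\ r>0).\tag{17}$$
By (4) and $\alpha>\sigma$, this holds for $r\ge\varrho$ with a constant depending on $\varrho>0$.

Suppose the claim fails. Then there are functions $v_k$ as in the statement and numbers $\varrho_k>0$ with
$$k\le\Theta_k:=\sup_{x_0\in\overline\Omega,\ r\ge\varrho_k}r^{-\alpha}e_k(x_0,r)<\infty.$$
Choose $x_k\in\overline\Omega$ and $r_k\ge\varrho_k$ with $e_k(x_k,r_k)\ge\frac12\Theta_kr_k^\alpha$. Then $r_k\to0$. Put
$$D_k=\frac{\Omega-x_k}{r_k},\qquad w_k(x)=\frac{v_k(x_k+r_kx)}{\Theta_kr_k^{m+\alpha}}-q_k(x),\qquad F_k=\nabla^mw_k.$$
Here $q_k\in\mathcal P_m$ is chosen so that $\int_{B_1}\nabla^jw_k=0$ for $j\le m$. With respect to $D_k$, the following hold.

* $F_k$ satisfies (13) uniformly in $k$. This follows from the definition of $\Theta_k$, by comparing means on dyadic balls.
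* $[F_k]_{B_1}\ge c>0$, by (2).
* $|\mathcal B(F_k,\nabla^m\varphi)|\le C_R\Theta_k^{-1}[\nabla^m\varphi]$ if $\varphi$ is supported in $B_R$ and $Rr_k\le1$. This is (15) rescaled.

Pass to a subsequence with $w_k\to w$ weakly in $H^m_{\rm loc}$ and strongly in $L^2_{\rm loc}$. Since $\Omega$ is $C^1$, we may also assume that $1_{D_k}\to1_D$ a.e., where $D$ is a half-space or $\mathbb R^N$.

The functions $1_{Q(D_k)}K^{1/2}\delta F_k$ are bounded in $L^2(B_R\times B_R)$. Testing away from the diagonal identifies their weak limit as $1_{Q(D)}K^{1/2}\delta\nabla^mw$. For fixed $\varphi\in C_c^\infty$, the part of $\mathcal B(F_k,\nabla^m\varphi)$ outside $B_R\times B_R$ is $O(R^{\alpha-2\sigma})$, uniformly in $k$.

Thus $w$ satisfies the hypotheses of Proposition 8, and the choice of $q_k$ gives $w=0$. Lemma 7 now yields $\limsup_k[F_k]_{B_1}\le C\varepsilon$ for every $\varepsilon>0$. This contradiction proves (17).

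By Campanato's telescoping argument, the means $F_{B_r(x_0)}$ converge as $r\to0$ to a value $F(x_0)$, and
$$\|F\|_{C^\alpha(\overline\Omega)}\le C,\qquad \mathsf A(F-F(x_0),B_r(x_0))\le Cr^\alpha\quad(x_0\in\overline\Omega).\tag{18}$$

**Step 2: exterior balls.** Let $a(x)=\int_\Omega K(x,y)\,dy$. For any constant tensor $F_0$, equation (16) says
$$\int\big(a\,(F-F_0)-b-g\big)\cdot\nabla^m\varphi=0,\qquad b(x)=\int_\Omega(F(y)-F_0)K(x,y)\,dy.\tag{19}$$
Let $x_1\in B_R\setminus\overline\Omega$ and $d=d(x_1)$. Let $x_0\in\overline\Omega$ be a nearest point, and take $F_0=F(x_0)$. On $B=B_{d/2}(x_1)$, (18) and $\alpha<2\sigma$ give
$$a\asymp d^{-2\sigma},\qquad|\nabla^ka|\le Cd^{-2\sigma-k},\qquad|\nabla^kb|\le Cd^{\alpha-2\sigma-k},\qquad\mathsf A(F-F_0,B)\le Cd^\alpha.$$
After rescaling, (E) bounds the $L^p$-average of $F-F_0$ on $\frac12B$ by $Cd^\alpha$. Sum over a covering of $B_R\setminus\overline\Omega$ by such balls with bounded overlap. Together with (18), this gives $\|F\|_{L^p(B_R)}\le C$, and hence the $W^{m,p}$ bound.

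If $g\in C^\alpha_{\rm loc}(\mathbb R^N)$, then (E) gives $|F-F(x_0)|\le Cd^\alpha$ on $\frac12B$, and a uniform bound for the $C^\alpha$ seminorm of $F$ on $\frac12B$. For pairs $x,y$ with $|x-y|\ge\frac14\max\{d(x),d(y)\}$, pass to nearest points of $\overline\Omega$ and use (18). Thus $F\in C^\alpha_{\rm loc}(\mathbb R^N)$. ∎

To verify (15) we will use the following observation. If $\varphi$ is as in (15), then $\nabla^m\varphi$ has mean zero on $B_r(x_0)$. So (2) gives
$$\|\nabla^m\varphi\|_{L^1}\le Cr^{N/2+\sigma}[\nabla^m\varphi].\tag{20}$$

## 6. The dual problem

Let $\Phi(x,y)$ be measurable and tensor-valued, with $|\Phi|\le\rho$. Since $\rho\in L^2(\nu)$, the Riesz theorem gives a unique normalized $v_\Phi\in V$ such that
$$\mathcal B(\nabla^mv_\Phi,\nabla^m\varphi)=\int\Phi\cdot\delta\nabla^m\varphi\,d\nu\qquad\text{for all }\varphi\in V.\tag{21}$$
It satisfies $[\nabla^mv_\Phi]\le C$.

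**Proposition 10.** *The functions $v_\Phi$ are bounded in $W^{m,p}_{\rm loc}(\mathbb R^N)$ for every $p<\infty$, and*
$$|\nabla^jv_\Phi(x)|\le C\langle x\rangle^{m+\kappa-j}\qquad(0\le j\le m-1),\tag{22}$$
*uniformly in $\Phi$. If $\Phi$ is smooth with compact support off the diagonal, then $v_\Phi\in C^{m,\alpha}_{\rm loc}(\mathbb R^N)$ and $|\nabla^mv_\Phi|\le C_\Phi\langle x\rangle^\kappa$.*

*Proof.* Write $v=v_\Phi$ and $F=\nabla^mv$.

**Local bounds.** Let $\varphi$ be as in (15). Split the right side of (21) into $B_{2r}(x_0)^2$ and its complement, and use $|\Phi|\le|x-y|^\alpha$. Since $\sigma<\alpha<2\sigma$, the two parts are bounded by
$$Cr^{N/2+\alpha-\sigma}[\nabla^m\varphi]\qquad\text{and}\qquad Cr^{\alpha-2\sigma}\|\nabla^m\varphi\|_{L^1}.$$
By (20), condition (15) holds up to a constant factor. Equation (16) holds with
$$g(x)=\frac12\int_\Omega\big(\Phi(x,y)-\Phi(y,x)\big)K(x,y)\,dy,\qquad|g|\le Cd^{\alpha-2\sigma}.$$
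If $\Phi$ is smooth with compact support off the diagonal, then $g\in C_c^\infty(\mathbb R^N)$. So Proposition 9 gives all the local assertions.

**Bounds at infinity.** Fix $R_0\ge1$ with $\Omega\subset B_{R_0/2}$, and use (19) with $F_0=0$. For $|x|>R_0$,
$$a=|\Omega|\,\omega\,(1+O(|x|^{-1})),\qquad|b|\le C\omega,\qquad|g|\le C|x|^\kappa\omega.$$
Hence, for test functions supported in this region,
$$\int\omega F\cdot\nabla^m\varphi=\int\omega G\cdot\nabla^m\varphi,\qquad|G|\le C\big(|x|^\kappa+|x|^{-1}|F|\big).\tag{23}$$
By (4) and $\sigma<1$, we have $\mathsf A(G,B_{2R}\setminus B_R)\le CR^\kappa$ for $R\ge R_0$.

Regard $U=|x|^{-s}(1-\chi_{R_0})v$ as a function on the cylinder $Z$, and put $Z_k=(k-1,k+1)\times S^{N-1}$. Then $U=0$ for $t\le0$, and $\|U\|_{H^m(Z_k)}\le C$ by (4). Use a partition of unity in $t$ to write $PU=\sum_{k\ge0}f_k$, with $f_k$ supported in $Z_k$. We have
$$\|f_k\|_{H^{-m}(Z)}\le Ce^{-\tau k}.$$
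For large $k$ this follows from (7) and (23), which give $PU=\mathcal A^*(|x|^{-\sigma}G)$ on $Z_k$. For the finitely many other $k$ it follows from the bound on $U$.

By (9) and Plancherel's theorem, $P:e^{\gamma t}H^m(Z)\to e^{\gamma t}H^{-m}(Z)$ is an isomorphism for $|\gamma|\le\tau_0$. The Laplace transform of $f_k$ in $t$ is entire. A shift of contour within the zero-free strip therefore shows that $U_k=P^{-1}f_k$ does not depend on $\gamma$. Taking $\gamma=\pm\tau_0$ gives
$$\|U_k\|_{H^m(Z_n)}\le Ce^{-\tau_0|n-k|}e^{-\tau k}.$$
We have $U\in e^{\tau_0t}H^m$, and $\sum f_k$ converges in $e^{\tau_0t}H^{-m}$. Hence $U=\sum U_k$. Since $\tau<\tau_0$, summation gives $\|U\|_{H^m(Z_n)}\le Ce^{-\tau n}$. As $s-\tau=m+\kappa$, this means
$$\mathsf A(\nabla^jv,B_{2R}\setminus B_R)\le CR^{m+\kappa-j}\qquad(0\le j\le m,\ R\ge2R_0).$$

Finally, apply (E) to (19) on the rescaled balls $B_{|x|/2}(x)$, for $|x|$ large. With $Y=L^p$ and $p>N$, the Sobolev embedding gives (22). If $\Phi$ has compact support, then $g=0$ far out, and $Y=C^\alpha$ gives the bound for $\nabla^mv$. ∎

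## 7. Proof of Theorem 1

**Necessity.** Apply Lemma 4(iii) with $v=q\in\mathcal P_m$.

**Existence and the estimate.** Suppose $\mu$ annihilates $\mathcal P_m$. Define $h_k\in C_c^\infty(\mathbb R^N)$ by
$$\int h_k\varphi=\sum_{j<m}\int_{B_k}(\nabla^j\varphi*\phi_{1/k})\cdot d\mu_j.$$
By Proposition 10, the functions $\nabla^jv_\Phi$ with $j<m$ are locally equicontinuous and obey (22). Hence
$$\sup_\Phi\big|1_{B_k}(\nabla^jv_\Phi*\phi_{1/k})-\nabla^jv_\Phi\big|$$
tends to $0$ pointwise and is at most $C\langle x\rangle^{m+\kappa-j}$. Dominated convergence gives
$$\sup_\Phi\Big|\int h_kv_\Phi-\langle\mu,v_\Phi\rangle\Big|\longrightarrow0.\tag{24}$$
Likewise $\int h_kq\to0$ for $q\in\mathcal P_m$. Take a basis $(q_i)$ of $\mathcal P_m$ and functions $\psi_i\in C_c^\infty$ dual to it, and subtract $\sum_i(\int h_kq_i)\psi_i$ from $h_k$. Then $h_k$ annihilates $\mathcal P_m$, and (24) still holds.

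By the Riesz theorem there are normalized $u_k\in V$ with $\mathcal B(\nabla^mu_k,\nabla^m\varphi)=\int h_k\varphi$ for all $\varphi\in V$. By (21),
$$\|u_k-u_l\|_\alpha=\sup_{|\Phi|\le\rho}\int\Phi\cdot\delta\nabla^m(u_k-u_l)\,d\nu=\sup_{|\Phi|\le\rho}\int(h_k-h_l)v_\Phi.$$
By (24), the sequence $u_k$ converges in $X_\alpha$ and in $W^{m,1}_{\rm loc}$ to some $u$. Passing to the limit shows that $u$ solves (1). The same identity and (22) give
$$\|u\|_\alpha=\sup_\Phi\langle\mu,v_\Phi\rangle\le C\|\mu\|.$$
The sequence $u_k$ does not depend on $\alpha$, so neither does $u$.

**Uniqueness.** Let $u\in X_\alpha$ solve (1) with $\mu=0$. Let $\Phi$ be smooth with compact support off the diagonal, scaled so that $|\Phi|\le\rho$. By Proposition 10 and Lemma 4(iii),
$$|\delta\nabla^mv_\Phi|\le C\rho\ \text{ on }Q\qquad\text{and}\qquad\mathcal B(\nabla^mu,\nabla^mv_\Phi)=0.$$
Both sides of (21) are therefore continuous in $\varphi\in X_\alpha$. By Lemma 4(i) we may take $\varphi=u$, which gives $\int\Phi\cdot\delta\nabla^mu\,d\nu=0$. Since $\Phi$ is arbitrary, $\delta\nabla^mu=0$ a.e. on $\Omega\times\mathbb R^N$. Thus $u\in\mathcal P_m$.

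**Regularity.** Let $\mu$ be as in (c) and annihilate $\mathcal P_m$. By (4) and the trace theorem, $\mu$ is bounded on $V/\mathcal P_m$. By uniqueness, $u$ is the solution in $V$ given by the Riesz theorem. For $\varphi$ as in (15), the $W^{1,1}$ trace inequality and (20) give
$$|\langle\mu,\varphi\rangle|\le C\|\varphi\|_{W^{1,1}}\le C\|\nabla^m\varphi\|_{L^1}\le Cr^{N/2+\sigma}[\nabla^m\varphi].$$
Since $\alpha<2\sigma$, this implies (15) up to a constant. Equation (16) holds with $g=\frac12\nabla^m(E_m*h)$, where $E_m$ is a fundamental solution of $(-\Delta)^m$. This $g$ lies in $W^{m,p}_{\rm loc}$ for all $p<\infty$, hence in $C^\alpha_{\rm loc}$. Proposition 9 gives $u\in C^{m,\alpha}_{\rm loc}(\mathbb R^N)$. ∎

Corollary 2 is the case $m=1$.

## 8. Proof of Theorem 3

(a) The nonnegative test functions $\varphi_R=\chi_R\langle x\rangle^{m+\kappa}$ satisfy $|\delta\nabla^m\varphi_R|\le C\rho$ on $Q$, uniformly in $R\ge1$. Hence $\int\varphi_R\,d\mu\le C\|u\|_\alpha$. Fatou's lemma gives $\|\mu\|<\infty$.

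(b) Take $\ell=m+1$ and $z=\sigma-\kappa'\in(1-\sigma,1)$. For $N=2$, write $\theta=(\cos\vartheta,\sin\vartheta)$. Expanding $\theta^{\otimes m}$ in powers of $e^{\pm i\vartheta}$ gives $\pi_j=2^{-m}\binom mj$.

In (8), the term $j=0$ is positive. Every other term has exactly one negative factor, namely $(1-\sigma)^2-z^2$. The ratio of the term $j=1$ to the term $j=0$ is
$$-m\,\frac{z^2-(1-\sigma)^2}{(3+\sigma)^2-z^2}.$$
So $P_\ell(z)<0<P_\ell(0)$ for large $m$, and $P_\ell$ has a zero $z_*\in(0,\sigma-\kappa')$.

Let $Y\neq0$ be a spherical harmonic of degree $\ell$, and put
$$w=(1-\chi_{R_0})|x|^{s+z_*}Y,\qquad H=\nabla^mw.$$
Near infinity, $H$ is a nonzero homogeneous function of degree $\sigma+z_*$. Hence $w\notin V$. Since $z_*<\sigma-\kappa'$, the function $w$ lies in the space $X'_\alpha$ defined with $\kappa'$ in place of $\kappa$.

Because $P_\ell(z_*)=0$, the function $\psi=(-1)^m\operatorname{div}^m(\omega H)$ belongs to $C_c^\infty$. For $\varphi\in C_c^\infty$ we have $\mathcal B(H,\nabla^m\varphi)=T\varphi$, where
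$$T\varphi=2|\Omega|\int\psi\varphi+2\int(a-|\Omega|\omega)H\cdot\nabla^m\varphi-2\int_\Omega\nabla^m\varphi(y)\cdot\int H(x)K(x,y)\,dx\,dy.$$
Now $|x|^{-1}H\in L^2(\omega\,dx)$ and $H\in L^1(\omega\,dx)$. By (3), this formula defines $T$ on all of $V$, and $T$ is bounded on normalized functions. For $q\in\mathcal P_m$, dominated convergence gives
$$Tq=\lim_{R\to\infty}T(\chi_Rq)=\lim_{R\to\infty}\mathcal B(H,\nabla^m(\chi_Rq))=0.$$
The Riesz theorem therefore gives $v\in V$ with $\mathcal B(\nabla^mv,\nabla^m\varphi)=T\varphi$ for all $\varphi\in V$. Then $w-v\in X'_\alpha$ solves (1) with $\mu=0$. It is not in $V$, so it is not in $\mathcal P_m$. ∎
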